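\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the dynamical characterization of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\textbf{Abstract}
\end{center}

We give a short proof of Sun's dynamical characterization of acylindrically hyperbolic groups. The argument applies to actions on arbitrary Hausdorff spaces.

\section{Introduction}

Following Osin \cite{Osin}, one calls a group \textit{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a geodesic Gromov hyperbolic space. This class contains the non-elementary hyperbolic and relatively hyperbolic groups, as well as most mapping class groups of surfaces.

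Hyperbolic and relatively hyperbolic groups can be recognized from their convergence actions on compacta, by theorems of Bowditch \cite{Bowditch} and Yaman \cite{Yaman}. Sun \cite{Sun} found a counterpart of these theorems for acylindrically hyperbolic groups. It is based on the following condition.

\begin{definition}[Sun]\label{def.C}
Let $M$ be a topological space with at least $3$ points and let $\Delta$ be the diagonal of $M^2$. An action of a group $G$ on $M$ by homeomorphisms satisfies \textit{Condition (C)} if any two distinct points of $\Delta$ have open neighborhoods $\mathcal U,\mathcal V\subset M^2$ with the following property. Any two distinct points of $M^2\setminus\Delta$ have open neighborhoods $\mathcal P,\mathcal Q\subset M^2$ such that
$$|\{h\in G\mid h\mathcal P\cap\mathcal U\neq\emptyset,\ h\mathcal Q\cap\mathcal V\neq\emptyset\}|<\infty.$$
\end{definition}

\begin{theorem}\label{main}
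For a group $G$ which is not virtually cyclic, the following are equivalent.
\begin{enumerate}[leftmargin=2.5em]
\item[(a)] $G$ is acylindrically hyperbolic.
\item[(b)] $G$ has an action on a completely Hausdorff space such that (C) holds and some element has north-south dynamics.
\item[(c)] $G$ has an action on a Hausdorff space such that (C) holds and some element has north-south dynamics.
\end{enumerate}
\end{theorem}

Here \textit{completely Hausdorff} means that distinct points have neighborhoods with disjoint closures, and north-south dynamics is recalled in Definition \ref{def.ns}. The equivalence of (a) and (b) is the main theorem of \cite{Sun}. Our purpose is to give a simpler proof of it, and (c) comes at no extra cost. We also recover the principal application.

\begin{corollary}[Sun]\label{cor}
Every non-elementary convergence group is acylindrically hyperbolic.
\end{corollary}

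To pass from (a) to (b), Sun splits (C) into three cases and verifies them on the Gromov boundary through a long series of estimates. We use the same space, but two computations with Gromov products treat all cases at once. For the converse, Sun applies Bowditch's theory of hyperbolic crossratios and path quasimetrics \cite{Bowditch} to a system of annuli. We replace that theory by a direct argument of about a page. We first shrink the annuli until no two cross, and then define the distance between two points as the largest difference of a \textit{height function} at these points. The triangle inequality is automatic, and hyperbolicity follows from the fact that a pair of height functions always misses a quadrant of $\mathbb Z^2$. No paths have to be constructed. A single height function then shows that a power of the north-south element is both loxodromic and WPD.

Several ideas come from earlier work. Annuli, and their use to measure distances between triples, are due to Bowditch \cite{Bowditch}. A height function records a nested chain of annuli, so our metric is a variant of his. Petyt-Zalloum \cite{PZ} prove hyperbolicity of general chain metrics by gluing chains, and Lemma \ref{glue} is an instance of that idea. Thus the novelty of Section \ref{sec.a} lies in the proof rather than in the conclusion. For convergence actions, Ding-Zalloum \cite{DZ}, building on \cite[Proposition 8.2]{Bowditch}, also remove crossings by shrinking. They obtain a geodesic space from the injective hull, as do Petyt-Spriano-Zalloum \cite{PSZ}. The choice of an annulus between the two fixed points, and the plan of finding a WPD element, are Sun's. A related characterization for finitely generated groups was obtained by Bader-Sisto \cite{BS} using the projection complexes of \cite{BBF}, which we do not need.

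Besides basic properties of hyperbolic spaces and their boundaries, the proof of Theorem \ref{main} quotes only Theorem \ref{osin} and Lemma \ref{ns}, both of which are also quoted in \cite{Sun}, and the fact that injective hulls are geodesic.

Sections \ref{sec.h}--\ref{sec.cg} contain background on hyperbolic spaces, group actions and convergence groups, together with the two computations mentioned above. Condition (C) is examined in Section \ref{sec.C}, and the hyperbolic metric is built in Section \ref{sec.a}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec.p}.

\section{Gromov hyperbolic spaces}\label{sec.h}

\subsection{Definition}

In a metric space, write $(a\cdot b)_w=(d(a,w)+d(b,w)-d(a,b))/2$. For $\delta>0$, we call the space \textit{$\delta$-hyperbolic} if all points $a,b,c,w$ satisfy
\begin{equation}\label{hyp}
(a\cdot b)_w\geqslant\min\{(a\cdot c)_w,(b\cdot c)_w\}-\delta.
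\end{equation}
For geodesic spaces, this is equivalent to slimness of triangles up to a change of constant \cite[Proposition III.H.1.22]{BH}. Properness is never assumed. The next lemma is known; we reproduce the short argument.

\begin{lemma}[{Isbell \cite{Isbell}, Lang \cite[Proposition 1.3]{Lang}}]\label{hull}
Let $G$ act by isometries on a non-empty $\delta$-hyperbolic space $X$. Then $X$ embeds isometrically and equivariantly in a geodesic $\delta$-hyperbolic space on which $G$ acts by isometries.
\end{lemma}

\begin{proof}
The injective hull $E$ of $X$ is the set of functions $\varphi\colon X\to\mathbb R$ such that $\varphi(a)=\sup_b(d(a,b)-\varphi(b))$ for all $a$, with the supremum metric. It is a geodesic space, and $a\mapsto d(a,\cdot)$ is an isometric embedding \cite[Sections 2 and 3]{Lang}. This embedding is equivariant for the action $(h\varphi)(a)=\varphi(h^{-1}a)$. For $\varphi,\psi\in E$ we have
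$$\sup_a\,(\varphi(a)-\psi(a))=\sup_{a,b}\,(d(a,b)-\varphi(b)-\psi(a)).$$
The right side is symmetric in $\varphi,\psi$, so it equals $d(\varphi,\psi)$. Now \eqref{hyp} is equivalent to
$$d(a_1,a_2)+d(a_3,a_4)\leqslant\max\{d(a_1,a_3)+d(a_2,a_4),\ d(a_1,a_4)+d(a_2,a_3)\}+2\delta.$$
Subtracting $\sum_i\varphi_i(a_i)$ and taking suprema gives the same inequality for any $\varphi_1,\dots,\varphi_4\in E$.
\end{proof}

\subsection{The Gromov boundary}

Let $S$ be a geodesic $\delta$-hyperbolic space with a base point $e$. A point of $\partial S$ is represented by a sequence $(u_n)$ in $S$ with $(u_m\cdot u_n)_e\to\infty$ as $m,n\to\infty$. Two such sequences $(u_n),(v_n)$ represent the same point exactly when $(u_n\cdot v_n)_e\to\infty$. The set $\overline S=S\cup\partial S$ has a metrizable topology in which a sequence in $S$ converges to a boundary point exactly when it represents that point. In particular, $S$ is dense in $\overline S$. Isometries of $S$ extend to homeomorphisms of $\overline S$. See \cite[Section 5]{V} or \cite[Chapter 3]{DSU} for these facts. They immediately give the following.

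\begin{enumerate}[leftmargin=2.5em]
\item[(B)] For distinct $x,y\in\partial S$ there is $K\geqslant0$ such that, for every $L$, the points $x,y$ have open neighborhoods $U,V\subset\overline S$ with
$$(u\cdot v)_e\leqslant K,\qquad (u\cdot u')_e\geqslant L\qquad\text{for all }u,u'\in U\cap S,\ v\in V\cap S.$$
\end{enumerate}

\begin{lemma}\label{gate}
Let $x,y\in\partial S$ be distinct and let $R>0$. There are open neighborhoods $U,V\subset\overline S$ of $x,y$ and points $o_1,o_2\in S$ with $d(o_1,o_2)=R$ such that $(u\cdot v)_{o_i}\leqslant2\delta$ for all $u\in U\cap S$, $v\in V\cap S$ and $i=1,2$.
\end{lemma}

\begin{proof}
Apply (B) with $L=K+\delta+R$ and fix $u_0\in U\cap S$. Since $d(e,u_0)=(u_0\cdot u_0)_e\geqslant L$, a geodesic $[e,u_0]$ contains points $o_1,o_2$ at distances $K+\delta$ and $L$ from $e$. Let $o$ be either of them, so that $(u_0\cdot o)_e=d(e,o)$. By \eqref{hyp},
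$$(u\cdot o)_e\geqslant d(e,o)-\delta\geqslant K\geqslant(u\cdot v)_e,$$
and by \eqref{hyp} again, $(v\cdot o)_e\geqslant(u\cdot v)_e-\delta$. Therefore
$$(u\cdot v)_o=\big(d(e,o)-(u\cdot o)_e\big)+\big((u\cdot v)_e-(v\cdot o)_e\big)\leqslant2\delta.\qedhere$$
\end{proof}

\begin{lemma}\label{stem}
Let $p_1,p_2\in\partial S$ be distinct. There are open neighborhoods $P_1,P_2\subset\overline S$ of $p_1,p_2$ and a geodesic segment $\sigma\subset S$ with the following property. If $w\in S$ and $u_j\in P_j\cap S$ satisfy $(u_j\cdot e)_w\leqslant3\delta$ for $j=1,2$, then $d(w,\sigma)\leqslant7\delta$.
\end{lemma}

\begin{proof}
Obtain $P_1,P_2$ from (B) with $L=K$, fix $u_0\in P_1\cap S$, and let $\sigma=[e,u_0]$. We have $(u_j\cdot w)_e=d(e,w)-(u_j\cdot e)_w\geqslant d(e,w)-3\delta$. Two applications of \eqref{hyp} give first
$$(u_0\cdot u_1)_e\geqslant K\geqslant(u_1\cdot u_2)_e\geqslant d(e,w)-4\delta$$
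and then $(u_0\cdot w)_e\geqslant d(e,w)-5\delta$. Let $m\in\sigma$ be the point with $d(e,m)=(u_0\cdot w)_e$. Then $(m\cdot w)_e\geqslant d(e,m)-\delta$ by \eqref{hyp}, whence $d(m,w)\leqslant d(e,w)-d(e,m)+2\delta\leqslant7\delta$.
\end{proof}

\section{Group actions on Gromov hyperbolic spaces}

\subsection{Acylindrical actions and WPD elements}

Let $G$ act by isometries on a metric space $S$. For $s,t\in S$ and $\epsilon>0$, put
$$G_\epsilon(s,t)=\{h\in G\mid d(s,hs)\leqslant\epsilon,\ d(t,ht)\leqslant\epsilon\}.$$
The action is \textit{acylindrical} if for each $\epsilon$ there are $R,N>0$ such that $|G_\epsilon(s,t)|\leqslant N$ whenever $d(s,t)\geqslant R$. When $S$ is hyperbolic, the action is \textit{non-elementary} if an orbit accumulates at three or more points of $\partial S$.

An element $g$ is \textit{loxodromic} if $n\mapsto g^ns$ is a quasi-isometric embedding of $\mathbb Z$. It is \textit{WPD}, in the sense of Bestvina-Fujiwara \cite{BF}, if for all $s$ and $\epsilon$ the set $G_\epsilon(s,g^Ks)$ is finite for some $K\in\mathbb N$. Both properties can be checked at a single point $a\in S$. For the second, this is because $G_\epsilon(s,g^Ks)\subset G_{\epsilon+2d(a,s)}(a,g^Ka)$.

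\begin{theorem}[{Osin \cite[Theorems 1.1 and 1.2]{Osin}}]\label{osin}
Let $G$ act by isometries on a geodesic hyperbolic space.
\begin{enumerate}[leftmargin=2.5em]
\item[(1)] If the action is acylindrical and non-elementary, then some element is loxodromic.
\item[(2)] If some element is loxodromic and WPD, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{enumerate}
\end{theorem}

\subsection{Dynamics on the boundary}

\begin{definition}\label{def.ns}
A homeomorphism $g$ of a space $M$ has \textit{north-south dynamics} if it has exactly two fixed points $x,y$, and for any open sets $U\ni x$, $V\ni y$ one has $g^n(M\setminus U)\subset V$ for all large $n$.
\end{definition}

\begin{lemma}[{Gromov; see \cite[Proposition 3.4]{Hamann}}]\label{ns}
A loxodromic isometry of a geodesic hyperbolic space $S$ has north-south dynamics on $\partial S$.
\end{lemma}

\section{Convergence groups}\label{sec.cg}

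This section is needed only for Corollary \ref{cor}. An action of $G$ by homeomorphisms on an infinite compact metrizable space $M$ is a \textit{convergence action} if every sequence of distinct elements of $G$ has a subsequence which, for some $z,t\in M$, converges to $t$ uniformly on compact subsets of $M\setminus\{z\}$. We call $G$ a \textit{non-elementary convergence group} if it is infinite and has such an action with no invariant set of one or two points.

\begin{theorem}[{Tukia \cite[Theorems 2S, 2T and 2U]{Tukia}}]\label{tukia}
A non-elementary convergence group acting on $M$ contains a non-abelian free subgroup and an element with north-south dynamics on $M$.
\end{theorem}

\section{Condition (C)}\label{sec.C}

Products of open sets form a base of $M^2$. Hence (C) says precisely that any two distinct points of $M$ have open neighborhoods $U,V\subset M$ with the following property.

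\begin{enumerate}[leftmargin=2.5em]
\item[$(*)$] Whenever $p_1\neq p_2$, $q_1\neq q_2$ and $(p_1,p_2)\neq(q_1,q_2)$, there are open sets $P_j\ni p_j$ and $Q_j\ni q_j$ such that only finitely many $h\in G$ have $hP_1,hP_2$ both meeting $U$ and $hQ_1,hQ_2$ both meeting $V$.
\end{enumerate}

Note that $(*)$ is preserved when $U$ and $V$ shrink. The first lemma and its proof are due to Sun \cite{Sun}.

\begin{lemma}\label{conv}
Convergence actions satisfy (C).
\end{lemma}

\begin{proof}
Choose each of the pairs $(U,V)$, $(P_1,P_2)$, $(Q_1,Q_2)$ with disjoint closures. Suppose that infinitely many $h$ are as in $(*)$. Then some sequence of their inverses converges to a point $t$ uniformly on compact sets missing a point $z$. By symmetry, assume $z\notin\overline U$. Since every $h^{-1}U$ meets both $P_1$ and $P_2$, we get $t\in\overline{P_1}\cap\overline{P_2}$, a contradiction.
\end{proof}

\begin{lemma}\label{shrink}
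Suppose that an action of $G$ on a Hausdorff space $M$ satisfies (C), and let $x,y,z\in M$ be distinct. Then there are disjoint open sets $U\ni x$ and $V\ni y$, neither containing $z$, such that:
\begin{enumerate}[leftmargin=2.5em]
\item[(i)] if $p_1\neq p_2$ and $q_1\neq q_2$, then only finitely many $h\in G$ satisfy $hp_1,hp_2\in U$ and $hq_1,hq_2\in V$;
\item[(ii)] there is no $h\in G$ such that each of $hU,hV$ meets each of $U,V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint open sets $U\ni x$, $V\ni y$ which miss $z$ and satisfy $(*)$. Then (i) follows from $(*)$, unless $(p_1,p_2)=(q_1,q_2)$, in which case there is no such $h$ at all. Further shrinking preserves (i).

Apply $(*)$ to $(p_1,p_2)=(x,y)$ and $(q_1,q_2)=(y,x)$, and shrink $U,V$ so that $U\subset P_1\cap Q_2$ and $V\subset P_2\cap Q_1$. Now only finitely many $h$ violate (ii). For each of them, $hx\neq x$ or $hx\neq y$. As $M$ is Hausdorff, we can shrink $U,V$ so that $hU\cap U=\emptyset$ or $hU\cap V=\emptyset$, respectively. Shrinking creates no new violations, so (ii) holds after finitely many steps.
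\end{proof}

\section{Height functions and hyperbolicity}\label{sec.a}

Let $X$ be a non-empty set with an action of $G$. By an \textit{annulus} we mean a pair $A=(A^-,A^+)$ of disjoint subsets of $X$ with $A^-\cup A^+\neq X$. Fix a $G$-invariant set $\mathcal A$ of annuli which is closed under exchanging the two sides and satisfies two axioms.

\begin{enumerate}[leftmargin=2.5em]
\item[(F)] For all $a,b\in X$, only finitely many $A\in\mathcal A$ have $a\in A^-$ and $b\in A^+$.
\item[(N)] For all $A,B\in\mathcal A$, one of the four sets $A^\pm\cap B^\pm$ is empty.
\end{enumerate}

\begin{definition}
A map $f\colon X\to\mathbb Z$ is a \textit{height function} if, for each $k\in\mathbb Z$ such that $\{f<k\}$ and $\{f>k\}$ are both non-empty, some $A\in\mathcal A$ satisfies
$$\{f<k\}\subset A^-,\qquad\{f>k\}\subset A^+.$$
We say that such an annulus is \textit{at level} $k$.
\end{definition}

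Every map to $\{0,1\}$ is a height function. If $f$ is a height function, then so are $-f$, $f+n$ for $n\in\mathbb Z$, and $f\circ h$ for $h\in G$. Applying (N) to annuli at level $0$, we obtain:

\begin{enumerate}[leftmargin=2.5em]
\item[(Q)] For any height functions $f,f'$, the image of $(f,f')\colon X\to\mathbb Z^2$ misses one of the four open quadrants.
\end{enumerate}

For $a,b,c\in X$, define
$$d(a,b)=\max_f\,\big(f(b)-f(a)\big),\qquad(a|b,c)=\max_f\,\big(\min\{f(b),f(c)\}-f(a)\big),$$
where $f$ ranges over all height functions. These maxima exist. Indeed, an annulus cannot be at two levels $k<l$ of $f$, since $\{f<l\}\cup\{f>k\}=X$, so (F) bounds the number of integers strictly between $f(a)$ and $f(b)$ independently of $f$. By the remarks above, $d$ is a $G$-invariant metric on $X$. Moreover, every height function is $1$-Lipschitz, and $0\leqslant(a|b,c)\leqslant d(a,b)$.

\begin{lemma}\label{ultra}
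For all $a,b,c,w\in X$, we have $(w|a,b)\geqslant\min\{(w|a,c),(w|b,c)\}-1$.
\end{lemma}

\begin{proof}
Let $n$ be the minimum on the right. We may assume $n\geqslant2$. Choose height functions $f,f'$ with
$$f(w)=f'(w)=1-n,\qquad f(a),f(c)\geqslant1,\qquad f'(b),f'(c)\geqslant1.$$
If $f(b)<0$ and $f'(a)<0$, then $w,a,b,c$ occupy all four quadrants, contrary to (Q). So $f(b)\geqslant0$ or $f'(a)\geqslant0$, and then $f$ or $f'$ shows that $(w|a,b)\geqslant n-1$.
\end{proof}

\begin{lemma}\label{glue}
For all $a,b,c\in X$, we have $d(a,b)\leqslant(a|b,c)+(b|a,c)\leqslant d(a,b)+3$.
\end{lemma}

\begin{proof}
Write $\alpha=(a|b,c)$ and $\beta=(b|a,c)$. Take a height function $f$ with $f(b)-f(a)=d(a,b)$. If $f(a)\leqslant f(c)\leqslant f(b)$, then $\alpha\geqslant f(c)-f(a)$ and $\beta\geqslant f(b)-f(c)$. Otherwise one of $\alpha,\beta$ is already at least $d(a,b)$. This proves the first inequality.

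For the second we may assume $\alpha,\beta\geqslant2$, since $\alpha,\beta\leqslant d(a,b)$. Choose height functions $f,f'$ with
$$f(a)=2-\alpha,\quad f(b),f(c)\geqslant2,\qquad f'(a),f'(c)\leqslant-1,\quad f'(b)=\beta-1.$$
The pair $(f-1,f')$ sends $a,c,b$ to the quadrants $(-,-)$, $(+,-)$, $(+,+)$. By (Q) it misses $(-,+)$, that is, $f>0$ wherever $f'>0$. Put
$$F=\min\{f,0\}+\max\{f',0\}.$$
At each point at most one summand is non-zero, and
\begin{align*}
\{F<k\}&\subset\{f<k\},&\{F>k\}&\subset\{f>k\}&&\text{for }k\leqslant0,\\
\{F<k\}&\subset\{f'<k\},&\{F>k\}&\subset\{f'>k\}&&\text{for }k>0.
\end{align*}
Thus $F$ is a height function, and $d(a,b)\geqslant F(b)-F(a)=\alpha+\beta-3$.
\end{proof}

\begin{proposition}\label{space}
The metric space $(X,d)$ is $7$-hyperbolic.
\end{proposition}

\begin{proof}
Apply Lemma \ref{glue} to the three sides of the triangle $w,a,b$. This gives
$$2(w|a,b)-6\leqslant d(w,a)+d(w,b)-d(a,b)\leqslant2(w|a,b)+3.$$
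So $(a\cdot b)_w$ is within $3$ of $(w|a,b)$, and Lemma \ref{ultra} yields \eqref{hyp} with $\delta=7$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.p}

\begin{proposition}\label{forward}
Let $G$ act acylindrically on a geodesic $\delta$-hyperbolic space $S$ with $|\partial S|\geqslant3$. Then the action on $\partial S$ satisfies (C).
\end{proposition}

\begin{proof}
Let $x,y\in\partial S$ be distinct and let $R$ be the acylindricity constant for $\epsilon=16\delta$. Take $U,V,o_1,o_2$ from Lemma \ref{gate}. Given $p_1\neq p_2$ and $q_1\neq q_2$ in $\partial S$, take $P_1,P_2,\sigma$ and $Q_1,Q_2,\sigma'$ from Lemma \ref{stem}. Let $H$ be the set of $h\in G$ such that $hP_1,hP_2$ meet $U$ and $hQ_1,hQ_2$ meet $V$. It suffices to show that $H$ is finite, since $(*)$ then holds for the intersections of these open sets with $\partial S$.

Let $h\in H$. As $S$ is dense in $\overline S$, there are points $u_j\in P_j\cap S$ and $v_j\in Q_j\cap S$ with $hu_j\in U$ and $hv_j\in V$. Let $w$ be $h^{-1}o_1$ or $h^{-1}o_2$. Lemma \ref{gate} gives $(u_j\cdot v_k)_w\leqslant2\delta$, so by \eqref{hyp},
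$$\min\{(u_j\cdot e)_w,(v_k\cdot e)_w\}\leqslant3\delta\qquad\text{for all }j,k\in\{1,2\}.$$
Hence either both $(u_j\cdot e)_w$ or both $(v_k\cdot e)_w$ are at most $3\delta$. By Lemma \ref{stem}, $w$ lies within $7\delta$ of the compact set $\sigma\cup\sigma'$.

The closed $7\delta$-neighborhood of $\sigma\cup\sigma'$ is covered by finitely many balls of radius $8\delta$. Assign to each $h\in H$ an ordered pair of these balls containing $h^{-1}o_1$ and $h^{-1}o_2$. If $h$ and $h'$ receive the same pair, then $h'h^{-1}$ lies in the finite set $G_{16\delta}(o_1,o_2)$. Therefore $H$ is finite.
\end{proof}

\begin{proposition}\label{backward}
Suppose that an action of $G$ on a Hausdorff space $M$ satisfies (C), and that some $g\in G$ has north-south dynamics on $M$. Then $G$ acts by isometries on a geodesic hyperbolic space so that a power of $g$ is loxodromic and WPD.
\end{proposition}

\begin{proof}
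Let $x,y$ be as in Definition \ref{def.ns}, let $z$ be a third point of $M$, and take $U,V$ from Lemma \ref{shrink}.

\smallskip
\noindent\textbf{The space.} Let $X$ be the set of three-element subsets of $M$. For $W\subset M$, put $\widehat W=\{a\in X\mid|a\cap W|\geqslant2\}$. Any two two-element subsets of a triple intersect, so $\widehat W$ and $\widehat{W'}$ are disjoint whenever $W$ and $W'$ are. In particular $\widehat U\cap\widehat V=\emptyset$, and $\{x,y,z\}$ lies in neither set. Thus
$$\mathcal A=\{(h\widehat U,h\widehat V),\ (h\widehat V,h\widehat U)\mid h\in G\}$$
is a set of annuli on $X$. It satisfies (N) by Lemma \ref{shrink}(ii). By Lemma \ref{shrink}(i), the set
$$T(a,b)=\{h\in G\mid ha\in\widehat U,\ hb\in\widehat V\}$$
is finite for all $a,b\in X$, which gives (F). By Proposition \ref{space} and Lemma \ref{hull}, $(X,d)$ embeds isometrically and equivariantly in a geodesic hyperbolic space. It remains to check the loxodromic and WPD conditions at one point of $X$.

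\smallskip
\noindent\textbf{A height function.} Replace $g$ by a positive power so that $g(M\setminus U)\subset V$. Then $gV\subset V$ and $M\setminus V\subset gU$. For $p\in M$, let
$$\tau(p)=\sup\{n\in\mathbb Z\mid p\in g^nV\}\in\mathbb Z\cup\{\pm\infty\}.$$
If $p\neq x$, then north-south dynamics for the open sets $M\setminus\{p\}$ and $V$ gives $g^np\in V$ for large $n$, so $\tau(p)>-\infty$. If $p\neq y$, then the sets $U$ and $M\setminus\{p\}$ give $g^nV\subset g^n(M\setminus U)\subset M\setminus\{p\}$ for large $n$, so $\tau(p)<\infty$. Consequently, for $a\in X$, the median $f(a)$ of the three values of $\tau$ on $a$ is an integer. Clearly $f(ga)=f(a)+1$.

If $f(a)>k$, then two points of $a$ lie in $g^{k+1}V$. If $f(a)<k$, then two points of $a$ lie in $M\setminus g^kV\subset g^{k+1}U$. In other words,
\begin{equation}\label{level}
\{f<k\}\subset g^{k+1}\widehat U,\qquad\{f>k\}\subset g^{k+1}\widehat V\qquad\text{for all }k\in\mathbb Z.
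\end{equation}
So $f$ is a height function, and hence is $1$-Lipschitz.

\smallskip
\noindent\textbf{The element $g$.} Fix $a\in X$ with $f(a)=0$. Then $|n|\leqslant d(a,g^na)\leqslant|n|\,d(a,ga)$, so $g$ is loxodromic. Given an integer $r\geqslant1$, put $b=g^{2r+2}a$. Every $h\in G_r(a,b)$ satisfies $f(ha)\leqslant r$ and $f(hb)\geqslant r+2$. By \eqref{level} with $k=r+1$, this implies $g^{-(r+2)}h\in T(a,b)$. Thus $G_r(a,b)$ is finite, and $g$ is WPD.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ has a non-elementary acylindrical action on a geodesic hyperbolic space $S$. Then $\partial S$ has at least three points, and it is metrizable, hence completely Hausdorff. The action on $\partial S$ satisfies (C) by Proposition \ref{forward}, and some element has north-south dynamics by Theorem \ref{osin}(1) and Lemma \ref{ns}. So (a) implies (b). Trivially (b) implies (c). Finally, (c) implies (a) by Proposition \ref{backward} and Theorem \ref{osin}(2).
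\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{tukia} and Lemma \ref{conv}, a non-elementary convergence group is not virtually cyclic and satisfies (c).
\end{proof}

\end{document}
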